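\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\ple}{\preccurlyeq}

\begin{document}
\title{Finite-time blow-up for the Shakhov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shakhov model corrects the Prandtl number of the BGK model by means of a heat flux term, and it is known to have global solutions near equilibrium. We prove that, for every Prandtl number $Pr\neq1$, it develops singularities in finite time from smooth positive data. In the physical range $Pr<1$ this happens for every planar hot layer, at rest and at constant pressure in local equilibrium, whose temperature jump is strong and sharp enough. The temperature on the hot side falls to zero at a linear rate, and the distribution function becomes unbounded. We find the exact asymptotics of the blow-up time. The result covers constant and physical collision frequencies and all Knudsen numbers. Since the relaxation operator is singular at zero temperature, we follow the solution up to the singularity by using complex Galilean boosts on a shrinking domain.
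\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Shakhov model}
Rarefied flows are often computed with a relaxation operator instead of Boltzmann's collision integral. The simplest one, the BGK operator \cite{BGK}, has Prandtl number one, whereas a monatomic gas has $Pr\approx2/3$. Two corrections are in common use: the ellipsoidal (ES-BGK) model of Holway \cite{Holway} and the model of Shakhov \cite{Shakhov}. With a constant collision frequency, the BGK and ES-BGK models are globally well posed for large data \cite{PP,Yun,JP}. For the Shakhov model, Bae and Yun \cite{BY} obtained global solutions near a global Maxwellian. We show here that global well-posedness fails for large data, already for a hot gas in contact with a cold one.

For $x\in\T^3=\R^3/\mathbb{Z}^3$ and $v\in\R^3$, the problem reads
\begin{equation}\label{eq}
\partial_tF+v\cdot\nabla_xF=\frac{\nu}{\tau_0}\big(\mathcal S(F)-F\big),\qquad F|_{t=0}=\Fin,\qquad \nu=\rho^\eta T^w .
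\end{equation}
Here $\tau_0>0$ is the Knudsen number, and the macroscopic fields are
\[
(\rho,\ \rho U,\ 3\rho T,\ q)=\int_{\R^3}\big(1,\ v,\ |v-U|^2,\ (v-U)|v-U|^2\big)F\,dv .
\]
With $G_T(v)=(2\pi T)^{-3/2}e^{-v\cdot v/2T}$ and $\kappa=(1-Pr)/10$, the Shakhov operator is
\begin{equation}\label{S}
\begin{split}
\mathcal S(F)&=\rho\,G_T(v-U)\Big[1+\kappa\,\frac{q\cdot(v-U)}{\rho T^2}\Big(\frac{|v-U|^2}{T}-5\Big)\Big]\\
&=\big(\rho-\kappa\,q\cdot\nabla_v\Delta_v\big)G_T(v-U).
\end{split}
\end{equation}
We assume throughout that
\[
0\le w\le\eta,\qquad w<2,\qquad\text{and we put}\quad\beta=\eta-w .
\]
This includes the constant frequency $\eta=w=0$. It also includes the physical frequencies $\eta=1$, $0\le w\le1/2$, from Maxwell molecules to hard spheres.

By a \emph{solution on $[0,b]$} we mean a function which satisfies \eqref{eq} integrated along characteristics, and for which $\int\la v\ra^3|F|\,dv$ is bounded and $\rho,T$ have positive lower bounds on $[0,b]\times\T^3$. No sign is imposed on $F$. A solution on $[0,t_*)$ is a solution on $[0,b]$ for each $b<t_*$.

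\subsection{Main results}
Our data describe a layer of width $\ell$ and temperature $V^2$ in a gas of temperature one.

\begin{definition}\label{profile}
Let $V\ge2$, $h=\tau_0V^{-7}$ and $\tau_0V^{-3/2}\le\ell\le1/2$. A $1$-periodic function $\Theta$ on $\R$ is a \emph{contact profile of strength $V$} if $\Theta(\ell-x)=\Theta(x)$, if $\Theta$ is non-decreasing on $[(\ell-1)/2,\ell/2]$, and if
\[
\Theta=1\ \text{ on }[(\ell-1)/2,-h],\qquad\Theta=V^2\ \text{ on }[h,\ell/2].
\]
\end{definition}

The transition may be a jump, or it may be $C^\infty$. We take
\begin{equation}\label{data}
\Fin(x,v)=\frac1{\Theta(x_1)}\Big(G_{\Theta(x_1)}(v)+\frac{\sigma}{V^2}G_{V^2}(v)\Big),\qquad
\sigma=\begin{cases}0&\text{if }Pr<1,\\2&\text{if }Pr>1.\end{cases}
\end{equation}
For $Pr<1$ this is the local Maxwellian with temperature $\Theta$, zero velocity and unit pressure. These fields form a steady solution of the Euler equations.

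\begin{theorem}\label{main}
Let $Pr\ge0$ and $Pr\ne1$. There are positive constants $V_0$, $C$, $c_*$, depending only on $Pr,\eta,w$, with the following property. Let $\tau_0>0$, and let $\Theta$ be any contact profile of strength $V\ge V_0$. Then \eqref{eq}, \eqref{data} has a unique maximal solution $F$, which is smooth if $\Theta$ is smooth. Its lifespan $t_*$ is finite, and the following hold.
\begin{enumerate}
\item As $V\to\infty$, uniformly in $\tau_0$ and $\Theta$,
\[
t_*=(c_*+o(1))\,\tau_0\,V^{-3}(\log V)^{2+\beta}(\log\log V)^{1/2}.
\]
\item The fields $\rho$, $1/\rho$, $U$, $T$, $q$ are bounded on $[0,t_*)\times\T^3$, but the temperature vanishes at time $t_*$. More precisely, there is $\xi_*=(2+o(1))\sqrt{\log V}$ such that, on the plane $x_1=\xi_*t$ and for $t_*/2\le t<t_*$,
\[
(\log V)^{-C}\,V^2\Big(1-\frac t{t_*}\Big)\le T\le(\log V)^{C}\,V^2\Big(1-\frac t{t_*}\Big).
\]
\item For $t$ close to $t_*$, the function $F(t)$ takes negative values, and
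\[
\sup_{0\le s\le t}\|F(s)\|_{L^\infty_{x,v}}\ge\frac{c_F}{(t_*-t)^{2-w}}
\]
with a constant $c_F>0$ depending on the solution.
\end{enumerate}
\end{theorem}

The constant $c_*$ is given in \eqref{cstar}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $\eta=w=0$. Then \eqref{eq} has a global solution for every smooth datum lying between two global Maxwellians if and only if $Pr=1$.
\item Let $Pr<1$, $\tau_0>0$, $\varepsilon>0$ and $m=G_1$. There is a smooth local Maxwellian $\Fin$ whose solution blows up before time $\varepsilon$, although
\[
\iint\Big(\Fin\log\frac{\Fin}m-\Fin+m\Big)dv\,dx+\iint\la v\ra^3|\Fin-m|\,dv\,dx<\varepsilon .
\]
\item Let $Pr<1$. Fix the contact discontinuity $\Theta=1$ on $(-\frac12,0)$, $\Theta=V^2$ on $(0,\frac12)$, with $V\ge V_0$. Then the lifespan tends to zero in the fluid limit $\tau_0\to0$.
\end{enumerate}
\end{corollary}

\begin{remark}
If $\kappa q\ne0$, the bracket in \eqref{S} is a cubic polynomial, so $\mathcal S(F)$ changes sign. In particular, the assertion $\mathcal S(F)\ge0$ in \cite[Theorem 1.1]{BY} can hold only where $\kappa q=0$. The lack of positivity is well known in computations \cite{Pfeiffer}. By itself it does not prevent the equation from being solved, because \eqref{S} requires only $\rho>0$ and $T>0$. Theorem \ref{main} shows that even this weaker property is lost.
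\end{remark}

\begin{remark}
We do not estimate $V_0$. The transition in Definition \ref{profile} is thinner than a mean free path, as in a Riemann problem. We make no claim about generalized solutions in which $T$ is allowed to vanish.
\end{remark}

\subsection{Novelties \& difficulties}
The mechanism is as follows. The hot gas has density $V^{-2}$ and thermal speed $V$, so it carries a heat flux of order $V$ across the interface. The Shakhov term responds by emitting a signed distribution of size $V$ per unit time. We show that the net mass which it sends beyond the reach of the cold molecules is negative. After a time close to $V^{-3}$, this mass cancels the density of the hot gas, while the momentum $J=\int v_1F\,dv$ and the energy $E=\int|v|^2F\,dv$ hardly change. Hence $3\rho T=E-J^2/\rho$ is driven to zero.

This reasoning concerns only the first Duhamel iterate. The last term of $\nu\mathcal S(F)$ has $L^1_v$ norm of order $\nu|q|T^{-3/2}$. If $T$ vanishes linearly and $w\le1/2$, this is not integrable in time. The neglected terms are therefore not small in norm, and one has to exclude that they stop the cooling. There is neither a maximum principle nor an entropy to help. We use three observations.

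First, the equation is invariant under Galilean boosts, and the data are analytic in $v$. Complex boosts thus make the fields analytic in $x$, with bounds which do not involve derivatives of $\Theta$.

Second, the singular term is a third derivative in $v$. In a velocity moment of Duhamel's formula, these derivatives can be exchanged for the operator $(t-s)\partial_x$. The short flight time $t-s$ then compensates for the shrinking radius of analyticity.

Third, we let this radius shrink like the power $3/5$ of the remaining time. Because this power exceeds $1/2$, the positivity of $T$ on the real axis controls $T$ in the complex domain. Because it is below $2/3$, the remainder is small even after one time derivative.

Shrinking domains of analyticity come from the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg,Nishida}. The generator $t\nabla_x+\nabla_v$ of the boosts is a standard tool in kinetic theory; see \cite{Smulevici} and, for analyticity, \cite{LLW}. Exchanging $x$ and $v$ derivatives inside velocity averages is also familiar \cite{HK}.

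\subsection{Brief history}
We recall the results closest to ours.

\noindent(1) BGK model: For a constant collision frequency, Perthame \cite{Perthame} constructed global weak solutions. Perthame and Pulvirenti \cite{PP} obtained unique global solutions with pointwise bounds. Choi and Song \cite{CS} recently constructed renormalized solutions for $\nu=\rho$ in a slab. Lee, Park and Yun \cite{LPY} showed that solutions can leave exponentially weighted spaces instantly. That phenomenon concerns decay at large velocities, and differs from the singularity found here.

\noindent(2) ES-BGK model: The $H$-theorem was proved in \cite{ALPP}. Global large solutions for a constant frequency are due to Yun \cite{Yun} for $Pr>2/3$, and to Jeong and Park \cite{JP} for $Pr=2/3$. Theorem \ref{main} thus separates the two standard models at the same Prandtl number.

\noindent(3) Shakhov model: Besides the nonlinear stability theorem of \cite{BY}, there is a complete spectral analysis of the linearized equation by Kogelbauer and Karlin \cite{KK}. We know of no earlier result on global existence or blow-up for large data. Corollary \ref{cor}(3) may be compared with \cite{HWY}, where the fluid limit of the Boltzmann equation is justified for weak contact discontinuities.

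\subsection{Notations}
\begin{itemize}
\item $V$ is always large. Unless stated otherwise, the constants $c,C>0$ depend only on $Pr,\eta,w$, and $o(1)$ refers to $V\to\infty$.
\item $\la v\ra=(1+|v|^2)^{1/2}$, $\ \delta=V^{-2}$, $\ L=\log V$, $\ \Lambda=e^{\sqrt L}$, $\ \bar t=V^{-3}L^{3+\beta}$. Note that $\Lambda$ is larger than any power of $L$, and smaller than any positive power of $V$.
\item $A\lesssim B$ means $A\le L^CB$, and $A\ple B$ means $A\le\Lambda^CB$.
\item $g_T(u)=(2\pi T)^{-1/2}e^{-u^2/2T}$ and $\Phi(\xi)=\int_\xi^\infty g_1(u)\,du$.
\item $\mu=(\sigma+1)/2$, $\ \gamma=(\sigma-1)/\sqrt{2\pi}$ and $d=\mu-\gamma^2/(3\mu)>0$. The choice of $\sigma$ gives $\kappa\gamma<0$.
\end{itemize}

Section 2 introduces the boosted equation and its local solution. Section 3 computes the first iterate. In Section 4 we estimate the remainder under a priori assumptions, which are recovered in Section 5. The main results are proved in Section 6. The Appendix contains the local existence argument.

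\section{Local solution}
\subsection{Complex Galilean boosts}
Dividing $t$ and $x$ by $\tau_0$, we assume that $\tau_0=1$. The period becomes a number $\Pi\ge2\ell$, on which no constant will depend. We write $x$ for $x_1$, and consider solutions which are invariant under rotations of $v$ about $e_1$. The problem is symmetric under $(x,v_1)\mapsto(\ell-x,-v_1)$. It therefore suffices to bound $\rho$ and $T$ on the half period $I=[(\ell-\Pi)/2,\ell/2]$.

We use the moments
\[
Y=(\rho,J,P,E,Q)=\int F\varphi\,dv,\qquad\varphi(v)=(1,\ v_1,\ v_1^2,\ v\cdot v,\ v_1\,v\cdot v),
\]
and write $\varphi_j$ for any component of $\varphi$ of degree $j\in\{0,1,2,3\}$. The conservation laws read
\begin{equation}\label{cons}
\partial_t(\rho,J,E)+\partial_x(J,P,Q)=0 .
\end{equation}
The pressure $p$ and the other fields, which are now scalars, are
\[
U=\frac J\rho,\qquad p=\frac13\Big(E-\frac{J^2}\rho\Big),\qquad T=\frac p\rho,\qquad q=Q-(2P+E)U+2\rho U^3 .
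\]
These formulas, the frequency $\nu=\rho^\eta T^w$, and the gain term
\[
N(Y,v)=\nu\,(\rho-\kappa q\,\partial_{v_1}\Delta_v)\,G_T(v-Ue_1)
\]
are holomorphic for $v\in\C^3$ and $Y$ in $\mathcal O=\{Y\in\C^5:\operatorname{Re}\rho>0,\ \operatorname{Re}T>0\}$.

For $a\in\C$ put $v^a=v+ae_1$. The boosted problem, posed for real $x$ and $v$, is
\begin{equation}\label{boost}
\begin{gathered}
(\partial_t+v_1\partial_x)F^a=N(Y^a,v^a)-\nu^aF^a,\qquad F^a(0,x,v)=\Fin(x,v^a),\\
Y^a=\int F^a\varphi(v^a)\,dv .
\end{gathered}
\end{equation}
The fields of $Y^a$ are denoted by $\rho^a,U^a,\dots$, and we omit the superscript when $a=0$. If $a'$ is real, then $F^a(t,x+ta',v+a'e_1)$ solves \eqref{boost} with parameter $a+a'$. By uniqueness,
\begin{equation}\label{shift}
Y^{a+a'}(t,x)=Y^a(t,x+ta'),\qquad\text{and hence}\qquad\partial_aY^a=t\,\partial_xY^a .
\end{equation}

\subsection{Estimates for the free flow}
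Let
\[
Y_0^a(t,x)=\int\Fin(x-tv_1,v^a)\varphi(v^a)\,dv .
\]
The fields of $Y_0$ carry the subscript $0$, and we abbreviate $n=\rho_0(t,x)$. We use two norms on $\C^5$:
\[
\|Y\|_n=\frac{|\rho|}n+\frac{|J|}{\sqrt n}+|P|+|E|+\frac{|Q|}V,\qquad
|Y|_*=|\rho|+|J|+\frac{|P|+|E|}V+\frac{|Q|}{V^2}.
\]

\begin{lemma}\label{free}
For $0\le t\le\bar t$ and $|a|\le1/L$ we have $c\delta\le n\le C$, $p_0\ge c$ and $\|Y_0^a\|_n\lesssim1$.
\end{lemma}
\begin{proof}
For $1\le T\le V^2$ we have $|G_T(v^a)|\le CG_T(v)e^{|v|/(LT)}$. Treating $|v|\le LT$ and $|v|>LT$ separately, we get
\begin{equation}\label{envelope}
|\Fin(y,v^a)|\le C\Fin(y,v)+Ce^{-L^2/8}e^{-|v|^2/8V^2}\le C\la v\ra^{-5}e^{-|v|^2/16V^2}.
\end{equation}
Thus $n\le C$ and $E_0\le CL$, and the third absolute moment is at most $CV$.

For the lower bounds, let $x\in I$. Since $V\bar t=o(\ell)$, the function $\psi(u)=\Theta(x+tu)^{1/2}$ is non-decreasing on $[1,2V]$, with values in $[1,V]$. Let $u_*=\sup\{u\in[1,2V]:\psi(u)\ge u\}\le V$. Then $u_*\le\psi(u)<u$ on $(u_*,2u_*)$. The velocities with $-v_1\in(u_*,2u_*)$ therefore contribute at least $cu_*^{-2}$ to $n$, and at least $c$ to the transverse energy $E_0-P_0$. Since $J_0^2\le nP_0$, we have $3p_0\ge E_0-P_0$.

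The bound on $\|Y^a_0\|_n$ now follows from the first inequality in \eqref{envelope} and the Cauchy--Schwarz inequality.
\end{proof}

We shall often use the following elementary bound. Let $T>0$ and $U\in\R$, and let $T',U'\in\C$ satisfy $|T'-T|\le T/10$ and $|U'-U|\le2\sqrt T$. Then
\begin{equation}\label{gauss}
|\partial_v^\alpha G_{T'}(v-U'e_1)|\le CT^{-(3+|\alpha|)/2}e^{-|v-Ue_1|^2/8T},\qquad v\in\R^3,\quad|\alpha|\le3 .
\end{equation}
Put $\omega(v)=\la v\ra^{-6}\la v/V\ra^{-2}$, so that $\int\la v\ra^3\omega\,dv\lesssim1$.

\begin{lemma}\label{ball}
There is $\varepsilon_0=L^{-C}$ such that the following holds for $t\le\bar t$. If $\|Y-Y_0(t,x)\|_n\le2\varepsilon_0$ and $|a|\le\varepsilon_0$, then $Y\in\mathcal O$ and
\begin{gather}
|\rho-n|\le\frac n{20},\quad|T-T_0|\le\frac{T_0}{20},\quad|U-U_0|\le\frac{\sqrt{T_0}}2,\quad|\nu|\lesssim1,\quad|q|\lesssim V,\label{b1}\\
|\nu\rho\,G_T(v^a-Ue_1)|\lesssim\la v\ra^{-5}\la v/V\ra^{-3},\qquad
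|N(Y,v^a)|\lesssim Vn^3\la\sqrt n\,v\ra^{-8}\lesssim V\omega(v).\label{b2}
\end{gather}
If both $Y$ and $Y'$ are within distance $\varepsilon_0$ of $Y_0(t,x)$, then
\begin{equation}\label{lip}
|N(Y,v^a)-N(Y',v^a)|\lesssim\|Y-Y'\|_n\,Vn^3\la\sqrt n\,v\ra^{-8}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{free}, $c/n\le T_0\lesssim1/n$ and $|U_0|\lesssim n^{-1/2}$. On the ball $\|Y-Y_0\|_n\le1/2$, the functions $\rho/n$, $\sqrt n\,U$ and $p$ have Lipschitz constants $\lesssim1$. This gives \eqref{b1}, where for $\nu$ we use $|\nu|=|\rho|^\beta|p|^w$ and $\beta,w\ge0$.

By \eqref{gauss}, the two terms of $N$ are $\lesssim n^{5/2}\la\sqrt nv\ra^{-8}$ and $\lesssim Vn^3\la\sqrt nv\ra^{-8}$. Since $c\delta\le n\le C$, we have
\begin{equation}\label{elem}
V\sqrt n\ge c,\qquad\sqrt n\,\la\sqrt nv\ra^{-1}\le C\la v\ra^{-1},\qquad\la\sqrt nv\ra\ge c\la v/V\ra .
\end{equation}
This proves \eqref{b2}. Cauchy's estimate in $Y$ gives \eqref{lip}.
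\end{proof}

By Lemma \ref{free} and Cauchy's estimate, $\|Y_0^a-Y_0\|_n\lesssim|a|$ for $|a|\le1/(2L)$. We fix $a_0=L^{-C}\le\varepsilon_0$ so small that $\|Y_0^a-Y_0\|_n\le\varepsilon_0/2$ for $|a|\le a_0$.

\subsection{Local solution of the boosted problem}
Let $\mathcal D$ be the set of $(t,a)\in[0,\infty)\times\{|a|<a_0\}$ such that \eqref{boost} has a solution on $[0,t]$ for which $Y^a$ stays in a compact subset of $\mathcal O$. The next lemma is proved in the Appendix. No uniformity in $V$ is claimed in it.

\begin{lemma}\label{local}
\begin{enumerate}
\item Such solutions are unique. The set $\mathcal D$ is relatively open and contains $\{t=0\}$, and $Y^a-Y_0^a=O(t)$ as $t\to0$.
\item On $\mathcal D$, the function $Y^a(t,x)$ is locally bounded uniformly in $x$, holomorphic in $a$, and continuous in $(t,x,a)$ for $t>0$.
\item If $[0,t)\times\{a\}\subset\mathcal D$ and $Y^a$ stays in one compact subset of $\mathcal O$ on $[0,t)$, then $(t,a)\in\mathcal D$.
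\item Let $t_*=\sup\{t:(t,0)\in\mathcal D\}$. The solution with $a=0$, on $[0,t_*)$, is the unique maximal solution of \eqref{eq}. It is smooth if $\Theta$ is smooth.
\end{enumerate}
\end{lemma}

\section{The first iterate}
For $t\le\bar t$ and $|a|\le a_0$ define
\begin{equation}\label{Y1}
Y_1^a(t,x)=\int_0^t\!\!\int N\big(Y_0^a(s,x-(t-s)v_1),v^a\big)\varphi(v^a)\,dv\,ds .
\end{equation}
Both $Y_0^a$ and $Y_1^a$ are holomorphic in $a$ and satisfy \eqref{shift}. By \eqref{b2},
\begin{equation}\label{Y1bound}
|Y_1^a|\lesssim Vt\lesssim\delta .
\end{equation}

\subsection{Comparison with a self-similar flow}
Replace $\Theta$ by the step on $\R$ which equals $1$ for $x<0$ and $V^2$ for $x>0$. For this step, Lemmas \ref{free} and \ref{ball} hold for all $t>0$, with the same proofs. Its free flow and its first iterate are self-similar. We write them, for $a=0$, as $\hat Y_0(x/t)$ and $t\hat Y_1(x/t)$, and we set
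\[
\hat Y(t,x)=\hat Y_0(x/t)+t\hat Y_1(x/t).
\]
As in \eqref{Y1bound}, $|\hat Y_1|\lesssim V$. The function $\hat Y$ satisfies \eqref{cons} with the right-hand side $\hat\nu_0\,(\hat\rho_0,\hat J_0,\hat E_0)$, whose size is $\lesssim1$.

On the ray $x/t=\xi$, the freely transported step is
\[
(G_1+\sigma\delta G_{V^2})\mathbf 1_{v_1>\xi}+(1+\sigma\delta)\,\delta G_{V^2}\mathbf 1_{v_1<\xi}.
\]
Hence $\Phi(\xi)\le\hat\rho_0(\xi)\le\Phi(\xi)+C\delta$ and $\hat E_0(\xi)\le C$ for all $\xi$. For $|\xi|\lesssim1$ we have, componentwise,
\begin{equation}\label{Yhat}
\hat Y_0(\xi)=\int_{v_1>\xi}G_1\varphi\,dv+\big(\mu\delta,\ \gamma V^{-1},\ \mu,\ 3\mu,\ 4\gamma V\big)(1+o(1)).
\end{equation}

\begin{lemma}\label{compare}
For $x\in I$ and $V^{-4}\le t\le\bar t$,
\[
|Y_0+Y_1-\hat Y|+|t\partial_x(Y_0+Y_1-\hat Y)|+|Y_0-\hat Y_0(x/t)|\lesssim V^{-3}.
\]
\end{lemma}
\begin{proof}
We compare the boosted quantities for $|a|\le a_0$. The bound on the derivative then follows from \eqref{shift} and Cauchy's estimate.

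Let $I'$ be the $\ell/5$-neighborhood of $I$, and let $x\in I'$. The two initial data can differ at $x-tv_1$ only if $|v_1-x/t|\le h/t\le V^{-3}$, or if $|v_1|\ge\ell/(5\bar t)\gtrsim V^{3/2}$. By \eqref{envelope}, the two free flows differ by $\lesssim V^{-3}$ on $I'$. Their distance in $\|\cdot\|_n$ is therefore $\lesssim V^{-1}$.

Now let $x\in I$ in \eqref{Y1}. By \eqref{b2}, the times $s\le V^{-4}$ contribute $\lesssim V^{-3}$ to either iterate. So do the velocities $|v_1|\ge\ell/(5\bar t)$, because the integral of $V\la v\ra^3\omega$ over them is $\lesssim1$. In the remaining region $x-(t-s)v_1\in I'$, and by \eqref{lip} the two gain terms differ by $\lesssim\omega(v)$. This region contributes $\lesssim\bar t\lesssim V^{-3}$ to the difference.
\end{proof}

\subsection{The negative precursor}
The following computation determines the sign of the mass sent into the hot gas. Set
\begin{equation}\label{AB}
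B=\frac{2^\beta\,\Gamma(\beta+\frac12)}{\sqrt\pi}\,\frac{(1+2\beta)(2+2\beta)(3+2\beta)}{(4+2\beta)(5+2\beta)},\qquad A=2|\kappa\gamma|\mu^\eta B>0 .
\end{equation}

\begin{proposition}\label{negative}
\begin{enumerate}
\item For $\xi\ge L$ we have $|\hat\rho_1(\xi)|\lesssim V\xi^{-3}+\delta$.
\item For any fixed $C_1$, uniformly for $\sqrt L\le\xi\le L^{C_1}$,
\[
\hat\rho_1(\xi)=-(A+o(1))\,V\,\xi^{-4-2\beta}(\log\xi)^{-1/2}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Taking $t=1$ in \eqref{Y1}, we have
\[
\hat\rho_1(\xi)=\int_0^1\!\!\int N(\hat Y_0(\zeta),v)\,dv\,ds,\qquad\zeta=\frac{\xi-(1-s)v_1}{s}.
\]
Note that $\zeta<\xi$ if and only if $v_1>\xi$.

(1) By \eqref{b2}, the region $\zeta<L$ contributes $\lesssim V\int_{v_1>\xi}\la v\ra^{-6}dv\le CV\xi^{-3}$. For $\zeta\ge L$ we have $\hat\rho_0(\zeta)\le C\delta$. There $|N|\lesssim V^{-5}\la v/V\ra^{-8}$, which contributes $\lesssim\delta$.

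(2) In this part, $\rho,U,T,q,\nu$ denote the fields of $\hat Y_0(\zeta)$. We use the variable
\[
\vartheta=\frac\mu{\xi^2\Phi(\zeta)},
\]
which increases with $\zeta$. Let $M$ be a large constant, and consider three regions.

\noindent$\bullet$ The region $\vartheta<1/\xi$: Here $\rho\ge\mu/\xi$, so that $c\le T\le C\xi$ and $|U|\le C\sqrt\xi$. Also $\zeta<\xi$, hence $v_1>\xi$. By \eqref{gauss} the contribution is $\lesssim Ve^{-c\xi}\le Ve^{-c\sqrt L}$, which is negligible.

\noindent$\bullet$ The region $\vartheta>\xi^M$: Here $\rho\le C\xi^{-2-M}$, and \eqref{b2} gives $|N|\lesssim V(\xi^{2+M}+|v|^2)^{-3}$. The contribution is at most $L^CV\xi^{-3-3M/2}$, with $C$ independent of $M$. Since $L\le\xi^2$, we can fix $M$ so that this is negligible.

\noindent$\bullet$ The region $1/\xi\le\vartheta\le\xi^M$: Here $\zeta$ is comparable to $\sqrt{\log\xi}$. By \eqref{Yhat}, uniformly in this region, $\rho=\Phi(\zeta)(1+o(1))$, $U=O(\sqrt{\log\xi})$ and $p=\mu+o(1)$. Therefore
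\[
T=\xi^2\vartheta\,(1+o(1)),\qquad\nu q=4\gamma\mu^\eta\,V(\xi^2\vartheta)^{-\beta}(1+o(1)).
\]
By \eqref{b2}, the Maxwellian part of $N$ contributes $\lesssim1$. In the other part we integrate in $v_2,v_3$, write $u=v_1$, and substitute $s=(u-\xi)/(u-\zeta)$. This gives
\begin{equation}\label{H}
-\kappa\int\nu q\,H\,d\zeta,\qquad H=\int_\xi^\infty\frac{u-\xi}{(u-\zeta)^2}\,g_T'''(u-U)\,du .
\end{equation}
Rescaling $u$ by $\xi$, we find for each fixed $\vartheta$ that
\[
\xi^4H\to\int_1^\infty\frac{u-1}{u^2}\,g_\vartheta'''(u)\,du,\qquad\text{while}\qquad
\xi^4|H|\le C\int_1^\infty\frac{e^{-cu^2/\vartheta}}{u\,\vartheta^2}\,du
\]
in the whole region. The last expression is integrable against $\vartheta^{-\beta-1}d\vartheta$ on $(0,\infty)$. Moreover $d\zeta=(\Phi/g_1)(\zeta)\,d\vartheta/\vartheta$. The quantity $\sqrt{\log\xi}\,(\Phi/g_1)(\zeta)$ is bounded. For fixed $\vartheta$ it tends to $1/2$, because $\Phi/g_1\sim1/\zeta$ and $\zeta\sim2\sqrt{\log\xi}$.

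By dominated convergence, \eqref{H} equals
\[
-\frac{2\kappa\gamma\mu^\eta\,V}{\xi^{4+2\beta}\sqrt{\log\xi}}
\Big(\int_1^\infty\frac{u-1}{u^2}\int_0^\infty\vartheta^{-\beta-1}g_\vartheta'''(u)\,d\vartheta\,du+o(1)\Big).
\]
Finally, $\int_0^\infty\vartheta^{-\beta-1}g_\vartheta(u)\,d\vartheta=2^\beta\pi^{-1/2}\Gamma(\beta+\frac12)u^{-1-2\beta}$. Differentiating three times, we see that the double integral equals $-B$. Since $\kappa\gamma<0$, this proves (2).
\end{proof}

\section{Estimate for the nonlinear remainder}
For $0\le t\le b$ put
\[
\theta(t)=1-\frac tb,\qquad r(t)=\Lambda^{-1}\theta(t)^{3/5},\qquad\mathcal C_b=\{(t,a):0\le t\le b,\ |a|\le r(t)\}.
\]

\begin{definition}
A number $b\in(0,\bar t\,]$ is \emph{admissible} if $\mathcal C_b\subset\mathcal D$ and if, for all $(t,a)\in\mathcal C_b$ and all $x$,
\begin{gather}
|Y^a-Y_0^a|_*\le\Lambda\delta,\tag{H1}\\
\rho\ge n/\Lambda,\qquad p\ge\theta(t)/\Lambda,\tag{H2}\\
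|\rho^a-\rho|\le\rho/10,\qquad|T^a-T|\le T/10,\qquad|U^a-U|\le\sqrt T.\tag{H3}
\end{gather}
\end{definition}

By Lemmas \ref{free} and \ref{ball}, the free flow $Y_0^a$ satisfies (H1)--(H3) in place of $Y^a$, with room to spare.

In this section $b$ is admissible. For fixed $(t,x)$ we write $y_s=x-(t-s)v_1$. The remainder is
\begin{equation}\label{Z}
Z^a=Y^a-Y_0^a-Y_1^a=\int_0^tK^a(t,s,x)\,ds,
\end{equation}
where
\[
K^a(t,s,x)=\int\big[N(Y^a,v^a)-N(Y_0^a,v^a)-\nu^aF^a\big](s,y_s,v)\,\varphi(v^a)\,dv .
\]
The function $K^a$ involves the solution only at time $s$. It is therefore holomorphic on the disc $|a|\le r(s)$, which is larger than the disc $|a|\le r(t)$. For real $a$ it satisfies $K^a(t,s,x)=K^0(t,s,x+ta)$.

Let $\theta_c=V^{-10/9}$ and
\[
k(\theta)=\begin{cases}V^{-2}\theta^{-2}&\text{if }\theta_c\le\theta\le1,\\V^{-2}+V^2\theta^{8/5}&\text{if }0<\theta<\theta_c.\end{cases}
\]
A direct computation gives
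\begin{equation}\label{k}
V^{-2}\le k\le2V^{2/9},\qquad\int_0^1k(\theta)\,\theta^{-3/5}\,d\theta\le CV^{-2/9}.
\end{equation}

\begin{proposition}\label{key}
Let $0\le s\le t<b$ and $|a|\le\frac12(r(s)+r(t))$. The components of $K^a$ of degree $j$ satisfy
\[
|K_j^a(t,s,x)|\ple1+V^jk(\theta(s)).
\]
\end{proposition}
\begin{proof}
We write $\theta=\theta(s)$. By (H1) and Lemma \ref{free}, $\|Y^a\|_n\ple1$ and $\rho\le C$. Together with (H2) and (H3), this shows that on $\mathcal C_b$
\begin{equation}\label{crude}
|U|+\sqrt T\ple V,\qquad|q^a|\ple V,\qquad|\nu^a|\ple1,\qquad|a|\le\sqrt T .
\end{equation}
Define $\mathcal G=T^{-3/2}e^{-|v-Ue_1|^2/8T}$ with the real fields. By \eqref{gauss},
\begin{equation}\label{G}
|G_{T^a}(v^a-U^ae_1)|\le C\mathcal G,\qquad|N(Y^a,v^a)|\ple(\rho+VT^{-3/2})\,\mathcal G .
\end{equation}
We call a point \emph{dense} if $n\ge\Lambda^2\delta$ there, and \emph{rarefied} otherwise.

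\medskip
\noindent$\bullet$ {\bf Step 1.} Direct estimates: At a dense point, (H1) gives
\[
\|Y^a-Y_0^a\|_n\le C\Lambda\big(\delta/n+V^{-1}\big)\le C/\Lambda .
\]
So Lemma \ref{ball} applies to $Y^a$. By \eqref{lip} and \eqref{elem},
\[
|N(Y^a,v^a)-N(Y_0^a,v^a)|\ple\omega(v)+V^{-1}\la v\ra^{-4}\la v/V\ra^{-4}.
\]
Hence, with all fields evaluated at $(s,y_s)$,
\begin{equation}\label{dense}
\int_{\text{dense}}|N(Y^a,v^a)-N(Y_0^a,v^a)|\la v\ra^j\,dv\ple1+V^{j-2}.
\end{equation}
At a rarefied point $\rho\ple\delta$, so (H2) gives $V^2\theta\ple T$. By \eqref{crude} and \eqref{G},
\[
|N(Y^a,v^a)|\ple\delta\,\theta^{-3/2}\mathcal G,\qquad
\int\mathcal G\la v\ra^j\,dv_2dv_3\ple V^{j-1}\theta^{-1/2}\la v_1/V\ra^{-2}.
\]
Since $y_s$ depends only on $v_1$, we get
\begin{equation}\label{rare}
\int_{\text{rarefied}}|N(Y^a,v^a)|\la v\ra^j\,dv\ple V^{j-2}\theta^{-2}.
\end{equation}

In Steps 2 and 3 we assume that $\theta<\theta_c$, so that $s\ge b/2$, and we put
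\[
\lambda=\frac1{8\Lambda}\min\{V,\theta^{-2/5}\}.
\]
Note that $V^2\lambda^{-4}\ple k(\theta)$.

\medskip
\noindent$\bullet$ {\bf Step 2.} The mass of the transported Gaussian: We claim that
\begin{equation}\label{mass}
\int\mathcal G(s,y_s,v)\,(V+|v|)^j\,dv\ple V^{j+1}\lambda^{-1}.
\end{equation}
Cut the $v_1$-axis into intervals of length $\lambda$. On each of them, $y_s$ varies by at most $b\theta\lambda\le s\,r(s)$. We use \eqref{shift} and (H3) with real $a$. They show that on the interval
\[
\mathcal G(s,y_s,v)\le C\,\tilde T^{-3/2}e^{-|v-\tilde Ue_1|^2/20\tilde T},
\]
where $\tilde U,\tilde T$ are the fields corresponding to its midpoint $\tilde v_1$. Since $|\tilde U|+\tilde T^{1/2}\ple V$, the interval contributes $\ple V^j\la\tilde v_1/V\ra^{-2}$. Summation gives \eqref{mass}.

We use \eqref{b2} at dense points and \eqref{mass} at rarefied points. As $\delta V/\lambda\le V^2\lambda^{-4}$, this bounds the Maxwellian part of the gain term:
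\begin{equation}\label{maxw}
\int|\nu^a\rho^aG_{T^a}(v^a-U^ae_1)|\la v\ra^j\,dv\ple1+V^jk(\theta).
\end{equation}

\medskip
\noindent$\bullet$ {\bf Step 3.} Cancellation in the heat flux part: Let $s\le s'\le t$ and $|a|\le\frac12(r(s')+r(t))$. Let $\Psi(v_1)$ be either $1$ or
\begin{equation}\label{Psi}
\Psi_{s,s'}(v_1)=\nu^a(s',y_{s'})\exp\Big(-\int_s^{s'}\nu^a(u,y_u)\,du\Big).
\end{equation}
For small $z\in\R^3$ define
\[
\mathcal I(z)=\int\Psi\,\nu^aq^a\,G_{T^a}(v^a+z-U^ae_1)\,\varphi_j(v^a)\,dv,
\]
with the fields taken at $(s,y_s)$. The moment of the heat flux part against $\Psi\varphi_j$ is $-\kappa\,\partial_{z_1}\Delta_z\mathcal I(0)$.

Substitute $v\mapsto v-z$. This removes $z$ from the argument of the Gaussian, and replaces $y_u$ by $y_u+(t-u)z_1$. By \eqref{shift}, the latter change amounts to replacing $Y^a(u,y_u)$ by
\[
Y^{a_u}(u,y_u),\qquad a_u=a+\frac{t-u}u\,z_1,\qquad s\le u\le s'.
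\]
The resulting integral makes sense for complex $z$ with $|z_1|,|z_2|,|z_3|\le\lambda$. Indeed,
\[
|a_u-a|\le\frac{(t-u)\,\theta^{-2/5}}{4b\Lambda}\le\frac{r(u)-r(t)}2,
\]
because $-r'\ge\frac35(b\Lambda)^{-1}\theta^{-2/5}$ on $[s,t]$. Hence $|a_u|\le r(u)$.

So $\mathcal I$ extends holomorphically to this polydisc. There \eqref{crude}, \eqref{gauss} and \eqref{mass} give $|\mathcal I|\ple V^{j+2}\lambda^{-1}$. By Cauchy's estimate,
\begin{equation}\label{cancel}
|\partial_{z_1}\Delta_z\mathcal I(0)|\ple V^{j+2}\lambda^{-4}\ple V^jk(\theta).
\end{equation}

\medskip
\noindent$\bullet$ {\bf Step 4.} Conclusion: The estimates \eqref{rare}, \eqref{maxw} and \eqref{cancel} also hold with $Y_0^a$ in place of $Y^a$. The difference of the two gain terms in $K^a$ therefore obeys the required bound. We use \eqref{dense} and \eqref{rare} if $\theta\ge\theta_c$, and \eqref{maxw} and \eqref{cancel} with $\Psi=1$, $s'=s$ if $\theta<\theta_c$.

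For the loss term we solve \eqref{boost} along the characteristic:
\[
(\nu^aF^a)(s,y_s,v)=\Psi_{0,s}\,\Fin(y_0,v^a)+\int_0^s\Psi_{u,s}\,N(Y^a(u,y_u),v^a)\,du .
\]
Here $|\Psi_{u,s}|\ple1$. By \eqref{envelope}, the first term has moments $\ple1+V^{j-2}$. For each $u$, the integrand of the second term has moments $\ple V+V^jk(\theta(u))$. This follows from \eqref{b2} and \eqref{rare} if $\theta(u)\ge\theta_c$. Otherwise it follows from \eqref{maxw} and \eqref{cancel}, with $(u,s)$ in place of $(s,s')$. By \eqref{k}, the second term thus contributes $\ple\bar t\,(V+V^{j+2/9})\le V^{j-2}L^C$. Since $k\ge V^{-2}$, the proof is complete.
\end{proof}

Proposition \ref{key} gives $|K^a|_*\ple1+Vk(\theta(s))$, in particular for $|a|\le r(t)$ and for $|a|\le r(s)/2$. By Cauchy's estimate, the derivative $\partial_aK^a$ at $a=0$ obeys the same bound multiplied by $\theta(s)^{-3/5}$. We integrate in $s$ and use \eqref{k} and $b\lesssim V^{-3}$. Both integrals are $\ple\delta V^{-2/9}$. Hence, for $t<b$ and $|a|\le r(t)$,
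\begin{equation}\label{Zbound}
|Z^a|_*+|t\partial_xZ|_*\le\delta V^{-1/5}.
\end{equation}
Together with \eqref{Y1bound}, this improves (H1) to
\begin{equation}\label{H1+}
|Y^a-Y_0^a|_*\lesssim\delta .
\end{equation}

\section{Estimates for the temperature}
We now improve (H2) and (H3) for an admissible $b$. It is important that the symbol $\lesssim$ hides only powers of $L$, and no power of $\Lambda$.

\subsection{The real temperature}
Let $C_1\ge1$ be the constant in the next lemma. We call $\xi$ \emph{critical} if
\[
0\le\xi\le L^{C_1}\qquad\text{and}\qquad\Phi(\xi)\le L^{C_1}\delta .
\]
A critical $\xi$ satisfies $\xi\ge(2-o(1))\sqrt L$. Along the ray $x=t\xi$ we consider
\[
D_\xi(t)=\Big(\rho-\frac{J^2}E\Big)(t,t\xi)=\frac{3\rho p}E(t,t\xi)>0 .
\]

\begin{lemma}\label{ray}
There is a constant $C_1$ such that the following holds for $t<b$.
\begin{enumerate}
\item If $x\in I$ and $\|Y-Y_0\|_n>\varepsilon_0$ at $(t,x)$, then $t\gtrsim V^{-3}$ and $x/t$ is critical.
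\item If $\xi$ is critical and $t\ge V^{-4}$, then at $(t,t\xi)$ we have $c\delta\le\rho\lesssim\delta$, $n\lesssim\delta$, and
\begin{gather}
(J,P,E,Q)=\big(\gamma V^{-1},\mu,3\mu,4\gamma V\big)(1+o(1)),\label{JPEQ}\\
D_\xi=\Phi(\xi)+(d+o(1))\,\delta+t\hat\rho_1(\xi),\qquad tD_\xi'=t\hat\rho_1(\xi)+o(\delta).\label{D}
\end{gather}
\item At all points, $\rho\gtrsim n$ and $p\gtrsim\theta(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\|Y-Y_0\|_n\le|\rho-n|/n+CV|Y-Y_0|_*$. Let $\rho_1$ be the first component of $Y_1$. By \eqref{H1+} and \eqref{Zbound}, the assumption forces $|\rho_1|\ge\varepsilon_0n/2$. Then \eqref{Y1bound} gives $n\lesssim\delta$ and $t\gtrsim V^{-3}$. Put $\xi=x/t$. Lemma \ref{compare} yields $\Phi(\xi)\lesssim\delta$, so that $\xi>0$, and it also yields $|\hat\rho_1(\xi)|\gtrsim\delta/t\gtrsim V$. By Proposition \ref{negative}(1), $\xi\lesssim1$. This determines $C_1$.

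(2) The ray lies in $I$, since $\bar tL^{C_1}=o(\ell)$. Let $W=Y-\hat Y$. By \eqref{Zbound} and Lemma \ref{compare},
\[
|W|_*+|t\partial_xW|_*\le2\delta V^{-1/5}.
\]
Every component of $t\hat Y_1$ is $\lesssim\delta$. The same is true of the integral in \eqref{Yhat}, which is at most $C\la\xi\ra^3\Phi(\xi)$. This proves \eqref{JPEQ}, the first formula in \eqref{D}, and the upper bounds on $\rho$ and $n$. The lower bound follows from $\rho>J^2/E$.

Next, $W$ satisfies \eqref{cons} up to a right-hand side of size $\lesssim1$. Hence
\[
|t\partial_tW_\rho|\lesssim\delta V^{-1/5},\qquad|t\partial_tW_J|\lesssim V^{-6/5},\qquad|t\partial_tW_E|\lesssim V^{-1/5}.
\]
Along the ray $t\frac d{dt}=t\partial_t+\xi\,t\partial_x$, with $\xi\lesssim1$, and $\hat Y_0$ is constant. Therefore
\[
t\rho'=t\hat\rho_1(\xi)+o(\delta),\qquad tJ'=o(V^{-1}),\qquad tE'=o(1).
\]
Together with \eqref{JPEQ}, this gives the second formula in \eqref{D}.

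(3) Where $\|Y-Y_0\|_n\le\varepsilon_0$, Lemmas \ref{free} and \ref{ball} give $\rho\ge n/2$ and $p\ge c$. At any other point of $I$, part (2) applies. It gives $\rho\gtrsim n$, and also
\[
\Big(\frac{D_\xi}t\Big)'=\frac{tD_\xi'-D_\xi}{t^2}\le-\frac{d\,\delta}{2t^2}.
\]
We integrate from $t$ to $b$ and use $D_\xi(b)>0$. This yields $D_\xi(t)\ge\frac d2\,\delta\,\theta(t)$, and so $p=D_\xi E/(3\rho)\gtrsim\theta(t)$.
\end{proof}

\subsection{The complex temperature}
The radius $r(t)$ may be much larger than $p$, so a Lipschitz bound does not suffice to recover (H3). We use instead that the derivative of a non-negative function is small where the function is small.

\begin{lemma}\label{harnack}
For $t<b$ and $|a|\le r(t)$,
\[
\frac{|\rho^a-\rho|}\rho+\frac{|T^a-T|}T+\frac{|U^a-U|}{\sqrt T}\lesssim\Lambda^{-3/5}.
\]
\end{lemma}
\begin{proof}
Fix $(t,x)$, and let $\theta$, $n$, $p$, $Y$ denote the values at this point. Put $\epsilon=V^{-3/4}$. By Proposition \ref{key} and \eqref{k}, $b\|K^a\|_n\ple V^{-3}V^2V^{2/9}$. Thus
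\begin{equation}\label{Keps}
b\,\|K^a(t,s,x')\|_n\le\epsilon\qquad\text{for all }x'\text{ and }|a|\le\tfrac12(r(s)+r(t)).
\end{equation}
Let $\theta_1=\Lambda\theta$ and $r_1=\frac14\Lambda^{-1}\theta_1^{3/5}=\frac14\Lambda^{3/5}r(t)$. Then $r_1\le\Lambda^{-2/5}$ and $r_1^2\le\theta$. We remove the most recent times from \eqref{Z} and define
\[
\tilde Y(a)=Y_0^a(t,x)+Y_1^a(t,x)+\int_{\{s\ge0\,:\,\theta(s)\ge\theta_1\}}K^a(t,s,x)\,ds,\qquad|a|\le r_1 .
\]
The integral is absent if $\theta_1>1$. On its domain $r(s)\ge4r_1$. By \eqref{Keps}, Lemma \ref{free}, \eqref{Y1bound} and Cauchy's estimate,
\begin{equation}\label{Ytilde}
\|\tilde Y'(a)\|_n\lesssim1+\epsilon\Lambda\lesssim1,\qquad
\|\tilde Y''(a)\|_n\lesssim1+\epsilon\Lambda^2\theta_1^{-1/5}\lesssim\theta\,r_1^{-2}.
\end{equation}
The omitted times have total length at most $b\theta_1$. By \eqref{Keps} and \eqref{shift},
\begin{align}
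\|Y^a(t,x)-\tilde Y(a)\|_n&\le\epsilon\theta_1&&\text{for complex }|a|\le r(t),\label{om1}\\
\|Y(t,x+ta)-\tilde Y(a)\|_n&\le\epsilon\theta_1&&\text{for real }|a|\le r_1.\label{om2}
\end{align}

We have $\|Y\|_n\lesssim1$ and $\rho\gtrsim n$. So the pressure, as a function of the moments, has first and second derivatives $\lesssim1$ on a $\|\cdot\|_n$-ball of radius $L^{-C}$ about $Y$. All the vectors in \eqref{om1} and \eqref{om2} lie in this ball.

Let $f(a)$ be the pressure of $\tilde Y(a)$. By \eqref{Ytilde} and Lemma \ref{ray}(3), $r_1^2|f''|\lesssim\theta\lesssim p$ on $|a|\le r_1$. For real $a$, the value $f(a)$ is real, and the pressure at $(t,x+ta)$ is positive. Hence \eqref{om2} gives $f(\pm r_1)\ge-p$ and $f(0)\le2p$. Taylor's formula at $\pm r_1$ now shows that $r_1|f'(0)|\lesssim p$. Consequently, for complex $|a|\le r(t)$,
\[
|f(a)-f(0)|\lesssim\frac{r(t)}{r_1}\,p=4\Lambda^{-3/5}p .
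\]
By \eqref{om1}, $|p^a-p|\lesssim\Lambda^{-3/5}p$ as well.

Finally, \eqref{Ytilde} and \eqref{om1} give $\|Y^a-Y\|_n\lesssim r(t)\le\Lambda^{-1}\sqrt\theta$. Thus $|\rho^a-\rho|\lesssim\Lambda^{-1}\rho$ and $|U^a-U|\lesssim\Lambda^{-1}\sqrt{\theta/n}\lesssim\Lambda^{-1}\sqrt T$. Since $T^a=p^a/\rho^a$, the lemma follows.
\end{proof}

\subsection{Continuation}
\begin{proposition}\label{all}
Every $b\in(0,\bar t\,]$ with $b<t_*$ is admissible.
\end{proposition}
\begin{proof}
Here $V$ is fixed. All small $b$ are admissible by Lemma \ref{local}(1), since the free flow satisfies (H1)--(H3) with room to spare.

Let $b<\bar t$ be admissible. By \eqref{H1+}, Lemma \ref{ray}(3) and Lemma \ref{harnack}, all the inequalities (H1)--(H3) hold on $\mathcal C_b$ with an extra factor of two. The cone $\mathcal C_b$ is a compact subset of the open set $\mathcal D$. Moreover $\rho$ and $p$ have positive lower bounds up to a time beyond $b$. By Lemma \ref{local}(2), all slightly larger $b$ are admissible.

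Now let $b\le\bar t$ and $b<t_*$, and suppose that all $b'<b$ are admissible. Every $(t,a)\in\mathcal C_b$ with $|a|<r(t)$ lies in $\mathcal C_{b'}$ for some $b'<b$. The real solution stays in a compact subset of $\mathcal O$ on $[0,b]$. By (H1) and (H3), the values of $Y^a$ at all these points also lie in one compact subset of $\mathcal O$. As $r$ is strictly decreasing, Lemma \ref{local}(3) gives $\mathcal C_b\subset\mathcal D$. The inequalities (H1)--(H3) pass to the limit $b'\to b$.
\end{proof}

\section{Blow-up}
\subsection{Proof of Theorem \ref{main}}
Existence, uniqueness and smoothness are contained in Lemma \ref{local}.

\medskip
\noindent(1) Let $\xi_0=2\sqrt L$. It is critical, and $\Phi(\xi_0)=o(\delta)$. By Proposition \ref{negative}(2),
\begin{equation}\label{cstar}
t_V:=\frac{d\,\delta}{|\hat\rho_1(\xi_0)|}=(c_*+o(1))V^{-3}L^{2+\beta}(\log L)^{1/2},\qquad c_*=\frac{4^{2+\beta}d}{\sqrt2\,A},
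\end{equation}
with $A$ from \eqref{AB}. In particular $V^{-4}=o(t_V)$ and $t_V=o(\bar t\,)$. By Proposition \ref{all} and \eqref{D},
\[
0<D_{\xi_0}(t)=d\,\delta\Big(1+o(1)-\frac t{t_V}\Big)\qquad\text{for }V^{-4}\le t<\min\{t_*,\bar t\,\}.
\]
Hence $t_*\le(1+o(1))t_V<\bar t$. Letting $b\uparrow t_*$, we see that \eqref{Zbound} and \eqref{H1+} with $a=0$, as well as Lemma \ref{ray}, hold on $[0,t_*)$ with $\theta=1-t/t_*$. In particular $Y$ and $1/\rho$ are bounded, and so are $U$, $T$ and $q$.

By Lemma \ref{local}(3), there must be $t_i\to t_*$ and $x_i\in I$ with $p(t_i,x_i)\to0$. Recall that $p\ge c$ wherever $\|Y-Y_0\|_n\le\varepsilon_0$. So by Lemma \ref{ray}(1), $t_*\gtrsim V^{-3}$ and $\xi_i=x_i/t_i$ is critical for large $i$. Along a subsequence, $\xi_i$ tends to a critical $\xi_*$. Since $D_{\xi_i}(t_i)\to0$, formula \eqref{D} and Proposition \ref{negative}(2) give
\[
t_*\ge(1-o(1))\,t_V\Big(\frac{\xi_*}{\xi_0}\Big)^{4+2\beta}\Big(\frac{\log\xi_*}{\log\xi_0}\Big)^{1/2}.
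\]
As $\xi_*\ge(1-o(1))\xi_0$, we conclude that $t_*=(1+o(1))t_V$ and $\xi_*=(1+o(1))\xi_0$. Undoing the scaling by $\tau_0$ gives (1).

\medskip
\noindent(2) By \eqref{D}, $|D_{\xi_i}'|\lesssim\delta/t_*$ on $[t_*/2,t_*)$. We integrate from $t$ to $t_i$ and let $i\to\infty$. This gives $D_{\xi_*}(t)\lesssim\delta\theta(t)$, so $p\lesssim\theta(t)$ on the ray. Lemma \ref{ray}(3) gives the reverse inequality. Since $T=p/\rho$ and $c\delta\le\rho\lesssim\delta$ on the ray, (2) follows.

\medskip
\noindent(3) In this part the constants may depend on the solution. On the ray $x=t\xi_*$ we have
\[
\int F\,(v_1-U)^2\,dv=3p-(E-P),\qquad q=Q+(E-2P-6p)\,U .
\]
Let $t$ be close to $t_*$, so that $p$ is small. By \eqref{JPEQ} the first quantity is negative, and thus $F(t)$ takes negative values. Moreover $E-2P-6p>0$, and both $Q$ and $U$ have the sign of $\gamma$. Hence $q$ has that sign, and $|q|\ge c$.

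By \eqref{Zbound} and the analyticity of $Y_0^a$ and $Y_1^a$, the derivative $\partial_xY$ is bounded on $[t_*/2,t_*)$. So the lower bound on $|q|$ persists near the ray. By \eqref{cons}, $U$ and $T$ are Lipschitz in $(t,x)$ on this time interval.

Take $v=(U+\sqrt T)e_1$, with the fields evaluated at $(t,t\xi_*)$, where $T$ is comparable to $t_*-t$. Follow the characteristic $y_s=t\xi_*-(t-s)v_1$ for $0\le t-s\le\epsilon(t_*-t)$, where $\epsilon>0$ is small and fixed. Along it, $T$ changes by a factor $1+O(\epsilon)$, and $(v_1-U)/\sqrt T=1+O(\epsilon)$. By \eqref{S}, the function $\nu\mathcal S(F)$ keeps one sign there, and its modulus is at least $c(t_*-t)^{w-3}$. Since $\nu$ is bounded, integrating \eqref{eq} along this segment gives
\[
c\,\epsilon\,(t_*-t)^{w-2}\le C\sup_{s\le t}\|F(s)\|_{L^\infty_{x,v}}.
\]
The argument applies to all nearby characteristics, so the supremum may be taken as an essential one. This completes the proof.\qed

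\subsection{Proof of Corollary \ref{cor}}
(1) The datum \eqref{data} lies between two global Maxwellians. So Theorem \ref{main}, with a smooth profile, settles the case $Pr\ne1$.

For $Pr=1$ we use the theorem of Perthame and Pulvirenti \cite{PP} for the BGK equation on the torus. It assumes that $\Fin\ge0$, that $\la v\ra^k\Fin$ is bounded for some $k>5$, and that $\int\Fin(x-tv,v)\,dv\ge c>0$ for all $t,x$. It provides a global solution for which, on bounded time intervals, $\la v\ra^kF$ is bounded and $\rho,T$ have positive lower bounds. Data lying between two global Maxwellians satisfy these assumptions.

(2) Take a smooth profile with $\ell=\tau_0V^{-3/2}$. Then $\Fin=m$ outside a slab of width at most $2\ell$. Inside the slab, the two velocity integrals are at most $C$ and $CV$, respectively. Their total is thus at most $C\tau_0V^{-1/2}$. Both this quantity and $t_*$ tend to zero as $V\to\infty$.

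(3) The given $\Theta$ is a contact profile for all small $\tau_0$, and $t_*\le\tau_0\bar t$.\qed

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{local}]
We work with Borel functions and the norm $\sup_{x,v}\la v\ra^8|F|$. Suppose that the moments of a solution stay in a compact subset of $\mathcal O$. Integrating the linear equation for $F$ along characteristics shows that this norm is bounded. The nonlinearity is Lipschitz in this norm on such solutions, so Gronwall's inequality gives uniqueness. The same argument applies to solutions of \eqref{eq} on $\T^3$ without any symmetry.

Let $\mathcal K\subset\mathcal O$ be a compact set containing all values of $Y_0^a$ for $t\le\bar t$ and $|a|\le a_0$. Let $\chi$ be a real smooth function with compact support in $\mathcal O$ which equals one near $\mathcal K$. Multiply the right-hand side of \eqref{boost} by $\chi(Y^a)$. The new nonlinearity is smooth, is Lipschitz on bounded sets, and grows at most linearly. Picard iteration gives a global solution of the truncated problem. It is a $C^1$ function of $(\operatorname{Re}a,\operatorname{Im}a)$ in the above norm, locally uniformly in time, and it satisfies $Y^a-Y_0^a=O(t)$.

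Its moments are continuous in $(t,x)$ for $t>0$. Indeed, in the formula obtained by integrating along characteristics, $(t,x)$ enters only through the upper limits of the time integrals and through bounded Borel functions evaluated at $x-(t-s)v_1$, $0\le s<t$. As $(t,x)$ varies, these functions of $v_1$ vary continuously in $L^1_{\rm loc}$. Dominated convergence gives the claim.

As long as $Y^a$ stays in the interior of $\{\chi=1\}$, the truncated solution solves \eqref{boost}. The derivative $\partial_{\bar a}F^a$ then solves a homogeneous linear Volterra equation, so it vanishes.

Suppose now that $t_0>0$, and that the moments of a solution of \eqref{boost} with parameter $a$ stay in a compact subset of $\mathcal O$ on $[0,t_0)$. Enlarge $\mathcal K$ so that it contains this set. The truncated solution agrees with the given one on $[0,t_0)$. By continuity and periodicity in $x$, its moments remain close to $\mathcal K$ slightly beyond $t_0$, and for all nearby parameters. For $t_0=0$ we use $Y^a-Y_0^a=O(t)$ instead. This proves (1)--(3).

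For $a=0$, the solution is real and invariant under rotations of $v$ about $e_1$. It therefore solves \eqref{eq}. By uniqueness, a solution of \eqref{eq} on $[0,t_*]$ would keep $Y$ in a compact subset of $\mathcal O$ on $[0,t_*)$. This contradicts (1) and (3), so the solution is maximal.

Finally, let $\Theta$ be smooth. Each derivative $\partial_x^kF$ satisfies a linear equation with bounded coefficients, whose source involves only lower derivatives. By induction, using difference quotients, all these derivatives are bounded in the above norm on $[0,b]$ for $b<t_*$. The formula along characteristics and the equation then give smoothness in $(t,x,v)$, with rapid decay in $v$.
\end{proof}

\end{document}
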